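# A short proof of Ball's theorem on ellipsoids in convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball's sharp bound for the volume of a $k$-dimensional ellipsoid in a convex body in John's position follows by summing one quadratic inequality over the contact points. The case of equality in the same inequality locates the largest $k$-dimensional balls in a regular simplex.

## §0. Introduction.

A convex body in $\mathbb R^n$ is in John's position if the Euclidean unit ball $B_2^n$ has the greatest volume among the ellipsoids inside it. Most uses of this position rest on a result of John from 1948.

**Theorem [J].** *If $C$ is in John's position, there are unit vectors $(u_i)_1^m$ on the boundary of $C$ and positive weights $(c_i)_1^m$ such that*

a) $\sum_i c_iu_i=0$,

b) $\sum_i c_i\,u_i\otimes u_i=I_n$.

Condition b) will be used in the two forms

$$\sum_i c_i\langle u_i,x\rangle u_i=x,\qquad \sum_i c_i\langle Au_i,u_i\rangle=\operatorname{tr}A, \tag{1}$$

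valid for every vector $x$ and operator $A$. In particular $\sum_i c_i=n$. A hyperplane supporting $C$ at $u_i$ also supports the ball, so it must be $H_i=\{x:\langle x,u_i\rangle=1\}$. Therefore $C$ lies in

$$K=\{x\in\mathbb R^n:\ \langle x,u_i\rangle\le 1\ \text{ for all } i\}.$$

Ball [B] proved that a $k$-dimensional ellipsoid in $K$ has volume at most that of a $k$-dimensional ball of radius

$$r(n,k)=\sqrt{\frac{n(n+1)}{k(k+1)}}.$$

He also showed that the largest $k$-dimensional balls in a regular simplex are those inscribed in its $k$-dimensional faces, and that John's theorem has a converse.

These three results have separate proofs in [B]. The simplex is treated by means of Jung's theorem, which is derived from Carathéodory's. The volume bound is assembled from two estimates for the centre $y$ and the semi-axes $\alpha_j$ of the ellipsoid,

$$\sum_j\alpha_j^2\le n+\|y\|^2\qquad\text{and}\qquad\Big(\sum_j\alpha_j\Big)^2\le n^2-\|y\|^2 .$$

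The second is the hard one. It needs a lemma which introduces a sum over pairs of contact points, and then the expansion of a triple product within that sum. Brandenberg and Grundbacher [BG] follow the same proof when they determine the extremal ellipsoids and refine the bound in terms of asymmetry. I know of no other proof of the volume bound.

Section 1 below replaces these arguments by a single inequality, (5), which concerns one contact point at a time and comes from $2ab\le a^2+b^2$. It needs no auxiliary lemma, no sum over pairs and no division into two estimates, and its case of equality takes over the role of Jung's theorem. The result for the simplex is read off in Section 2, and the volume bound, together with the converse of John's theorem, in Section 3.

Several ingredients are Ball's. The inequality (2) that is proved here is the sum of his two estimates, so only its proof is new. The operator $T$, the constraint (3) and the idea of translating the $u_i$ by a common vector are all in [B]. There the translation is by a barycentre with the non-linear weights $c_i\|Tu_i\|$, and it is computed in [BG] that for an extremal ellipsoid this amounts to adding $y/n$. The simplification comes from adding $y/n$ for every ellipsoid and using the affine weights $c_i(1-\langle u_i,y\rangle)$ throughout. The whole estimate is then quadratic in $u_i$ and can be summed by a) and b), just as in the usual proof that $C\subset nB_2^n$. For a simplex these weights are proportional to the barycentric coordinates of $y$, and such weights are familiar from proofs of Euler's inequality $R\ge nr$; see [KT].

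## §1. The semi-axes.

From now on, $(u_i)_1^m$ are any unit vectors and $(c_i)_1^m$ any positive numbers satisfying a) and b). The sets $H_i$ and $K$ are defined as above, and $1\le k\le n$.

**Proposition 1.** *The semi-axes $(\alpha_j)_1^k$ of a $k$-dimensional ellipsoid $\mathcal E\subset K$ satisfy*

$$\Big(\sum_j\alpha_j\Big)^2+\sum_j\alpha_j^2\le n(n+1). \tag{2}$$

*If equality holds then, for every $i$, the ellipsoid meets $H_i$, and either $\mathcal E\subset H_i$ or the point $-nu_i$ belongs to the affine hull of $\mathcal E$.*

**Proof.** Write $\mathcal E=y+TB_2^n$, where $T$ is symmetric and has the $\alpha_j$ as its non-zero eigenvalues. Put

$$s=\operatorname{tr}T>0,\qquad h_i=1-\langle u_i,y\rangle,\qquad z_i=y+nu_i .$$

The maximum of $\langle x,u_i\rangle$ over $\mathcal E$ is $\langle y,u_i\rangle+\|Tu_i\|$, so

$$\|Tu_i\|\le h_i. \tag{3}$$

Since $\|u_i\|=1$,

$$\|z_i\|^2+nh_i=n(n+1)+\langle y,z_i\rangle. \tag{4}$$

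By the Cauchy–Schwarz inequality, (3) and (4),

$$
\begin{aligned}
2s\langle Tu_i,z_i\rangle+n\|Tu_i\|^2&\le 2sh_i\|z_i\|+nh_i^2\\
&\le h_i\big(s^2+\|z_i\|^2+nh_i\big)\\
&=h_i\big(s^2+n(n+1)+\langle y,z_i\rangle\big).
\end{aligned}\tag{5}
$$

Now a) and (1) give

$$\sum_i c_i\langle Tu_i,z_i\rangle=ns,\qquad \sum_i c_i\|Tu_i\|^2=\operatorname{tr}T^2,$$

$$\sum_i c_ih_i=n,\qquad \sum_i c_ih_iz_i=ny-ny=0 .$$

So the sum of the inequalities (5), with weights $c_i/n$, is

$$2s^2+\operatorname{tr}T^2\le s^2+n(n+1),$$

and this is (2).

Equality in (2) forces equality throughout (5) for each $i$. Then $\|Tu_i\|=h_i$, which means that $\mathcal E$ meets $H_i$. If $h_i=0$, then $y\in H_i$ and $Tu_i=0$, so $\mathcal E\subset H_i$. If $h_i>0$, equality in the Cauchy–Schwarz inequality makes $z_i$ a multiple of $Tu_i$. Hence $-nu_i=y-z_i$ lies in $y+T(\mathbb R^n)$, the affine hull of $\mathcal E$. $\square$

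## §2. The simplex.

**Proposition 2.** *A $k$-dimensional ball inside a regular $n$-dimensional simplex of inradius $1$ has radius at most $r(n,k)$. Equality holds exactly for the inscribed balls of the $k$-dimensional faces.*

**Proof.** Centre the simplex at the origin. It is then the set $K$ for unit vectors $(u_i)_1^{n+1}$ with $\langle u_i,u_j\rangle=-1/n$ for $i\ne j$, and these satisfy a) and b) with $c_i=n/(n+1)$. The vertices are the points $-nu_i$, so the edges have length $\sqrt{2n(n+1)}$. A regular $k$-dimensional simplex of edge $a$ has inradius $a/\sqrt{2k(k+1)}$, so each $k$-dimensional face has inradius $r(n,k)$.

For a ball $\mathcal E$ of radius $r$, inequality (2) reads $k(k+1)r^2\le n(n+1)$, which is the stated bound. Suppose that equality holds. The affine hull of $\mathcal E$ contains at most $k+1$ vertices, so by Proposition 1 at least $n-k$ of the hyperplanes $H_i$ contain $\mathcal E$. Thus $\mathcal E$ lies in a $k$-dimensional face. Its radius is the inradius of that face, so it is the inscribed ball. $\square$

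## §3. The general case.

**Proposition 3.** *A $k$-dimensional ellipsoid $\mathcal E\subset K$ has volume at most that of a $k$-dimensional ball of radius $r(n,k)$. If equality holds then $\mathcal E$ is a ball, and for $k=n$ it is $B_2^n$.*

By Theorem [J], the bound applies to every convex body in John's position, and by Proposition 2 it is sharp for all $n$ and $k$. Since $B_2^n\subset K$ and $r(n,n)=1$, the case $k=n$ is the converse of John's theorem, including uniqueness.

**Proof.** The ball with the same volume as $\mathcal E$ has radius $\rho=(\alpha_1\cdots\alpha_k)^{1/k}$. By the AM/GM inequality and (2),

$$k^2\rho^2+k\rho^2\le\Big(\sum_j\alpha_j\Big)^2+\sum_j\alpha_j^2\le n(n+1),$$

so $\rho\le r(n,k)$.

If $\rho=r(n,k)$, all the $\alpha_j$ equal $\rho$ and there is equality in (2). For $k=n$, the ellipsoid is then a unit ball in $K$ meeting every $H_i$. Its centre $y$ therefore has $\langle u_i,y\rangle=0$ for all $i$, and $y=0$ by (1). $\square$

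**Remarks.** The two observations that follow are not needed for the proofs above.

First, (5) recovers the position of the extremal ellipsoids, which was found in [BG]. Suppose that $\rho=r(n,k)$. Equality in (5) gives $h_iz_i=sTu_i$ for all $i$, and $\|z_i\|=s$ whenever $h_i>0$. For these indices, $\|z_i-y\|=n$ yields

$$2\langle y,z_i\rangle=s^2+\|y\|^2-n^2 .$$

This common value is $0$, because $\sum_i c_ih_iz_i=0$. Hence $\langle Ty,u_i\rangle=0$ for every $i$, so $Ty=0$, and

$$\|y\|^2=n^2-k^2r(n,k)^2=\frac{n(n-k)}{k+1}.$$

Second, Ball comments that his bound could be proved without John's theorem, by exhibiting a larger ellipsoid in the body, but that the computation is unpleasant. Inequality (5) supplies such an ellipsoid directly. Let $C$ be in John's position and let $\mathcal E\subset C$. Each $u$ in the polar body $C^\circ$ satisfies $\|u\|\le1$ and $\|Tu\|\le 1-\langle u,y\rangle$. So (5) holds with $u$ in place of $u_i$, its last step becoming an inequality in the same direction. It takes the form

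$$q(u):=\langle Au,u\rangle+\langle b,u\rangle-\gamma\le0,$$

where $b$ is a fixed vector and

$$A=n(2sT+T^2+y\otimes y),\qquad \gamma=s^2+n(n+1)+\|y\|^2 .$$

For small $\varepsilon>0$, the set $\{u:\|u\|^2+\varepsilon q(u)\le1\}$ therefore contains $C^\circ$. Completing the square shows that it is an ellipsoid $a+MB_2^n$ with

$$a=O(\varepsilon),\qquad M^2=\big(1+\varepsilon\gamma+O(\varepsilon^2)\big)(I_n+\varepsilon A)^{-1}.$$

Its polar is an ellipsoid inside $C$, whose volume relative to $B_2^n$ is

$$(\det M)^{-1}\big(1-\|M^{-1}a\|^2\big)^{-(n+1)/2}=1+\frac{\varepsilon}{2}\,(\operatorname{tr}A-n\gamma)+O(\varepsilon^2).$$

This cannot exceed $1$, so $\operatorname{tr}A\le n\gamma$, which is (2) again.

## References

[B] K. Ball, Ellipsoids of maximal volume in convex bodies, Geom. Dedicata 41 (1992), 241–250.

[BG] R. Brandenberg and F. Grundbacher, Tightening inequalities on volume extremal $k$-ellipsoids using asymmetry measures, arXiv:2501.00653.

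[J] F. John, Extremum problems with inequalities as subsidiary conditions, Courant Anniversary Volume, Interscience, New York, 1948, 187–204.

[KT] M. S. Klamkin and G. A. Tsintsifas, The circumradius-inradius inequality for a simplex, Math. Mag. 52 (1979), 20–22.
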